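\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\rd}{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\km{\mathfrak{m}}
\def\one{\mathbf{1}}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}

\begin{document}
\title{Equilibration of damped Euler equations with weak interaction forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the isentropic Euler equations with pressure $\rho^m$, linear friction, and a pairwise attraction whose potential $W$ stays bounded at infinity. For a general class of such potentials, in any dimension, we prove that every finite-energy weak solution with finite second moment converges, up to translations, to the steady state whenever the latter is unique. No symmetry, smallness or energy threshold is required. The class contains the one-dimensional potentials with $W'(r)\sim(1+r)^{-\alpha}$, $1<\alpha<m$, which answers a question of Shu. It also contains the three-dimensional Newtonian potential in the sharp range $m>4/3$, where the limit is the Lane--Emden star. The proof rests on a time-averaged moment bound. We obtain it from virial identities whose vector fields are constant on every dense cluster of the solution.
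\end{abstract}

\section{Introduction}

The subject of this paper is the large time behavior of the damped Euler equations with attraction,
\begin{equation}\label{eq}
\begin{split}
&\partial_t\rho+\nabla\cdot(\rho u)=0,\\
&\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho^m=-\rho\,\nabla W*\rho-\rho u .
\end{split}
\end{equation}
Here $\rho(t,x)$ and $u(t,x)$, $x\in\R^d$, are the density and velocity of a gas or a swarm, and $m>1$. The potential $W=W(r)$, $r=|x|$, is attractive: $W'(r)>0$. For $d=3$ and $W=-1/r$, \eqref{eq} is the Euler--Poisson system of a self-gravitating gas with friction. Neglecting inertia gives the aggregation-diffusion equation
\begin{equation}\label{ade}
\partial_t\rho=\Delta\rho^m+\nabla\cdot(\rho\nabla W*\rho).
\end{equation}

Set
\begin{equation}\label{E}
E[\rho]=\int\frac{\rho^m}{m-1}\rd x+\frac12\int\rho\,W*\rho\rd x,\quad D(t)=\int\rho|u|^2\rd x,\quad \cE(t)=\frac{D(t)}2+E[\rho(t)].
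\end{equation}
Smooth solutions satisfy $\cE'=-D$. One therefore expects \emph{equilibration}: the motion stops, and $\rho$ approaches a solution of
\begin{equation}\label{steady}
\nabla\rho^m=-\rho\nabla W*\rho
\end{equation}
that carries all of the mass. The solutions of \eqref{steady} are well understood \cite{LY,CHVY,CHMV,CCH,DYY}. On the dynamics, the closest results are the following.
\begin{itemize}
\item For \eqref{ade}, equilibration was proved for radial solutions with Newtonian attraction in \cite{KY}, and for all solutions with the planar Newtonian potential in \cite{CHVY}. Shu \cite{Shu1} treated $d=1$ and $W'(r)\gtrsim(1+r)^{-\alpha}$, with $m>\max\{2,\alpha\}$ and even data below an energy threshold. See \cite{Shu2} for radial solutions in the plane, and \cite{Deng} for exponential rates when $d=1$ and $W$ grows at infinity.
\item For \eqref{eq}, \cite{CCT} obtains convergence in the Wasserstein distance under convexity assumptions on the potentials. Viscous models in a bounded domain or with external confinement are treated in \cite{CWZ}, and perturbations of a constant state on the torus in \cite{CJL}.
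\item Without friction, energy minimizers are orbitally stable \cite{Rein,CCCY}. With viscosity, asymptotic stability is known for small perturbations that are radial or one-dimensional \cite{LXZ,CDWZ}.
\end{itemize}

Following \cite{Shu1}, we call $W$ \emph{weakly confining} if it is bounded at infinity. For such a potential the energy does not prevent the gas from breaking into clusters that drift apart forever. This is a well-known obstacle already for \eqref{ade}, see \cite{CCY}. The last section of \cite{Shu1} asks for equilibration in higher dimensions, without symmetry and energy threshold, and for the Euler equations with damping.

We prove equilibration of \eqref{eq}, without symmetry or energy threshold, for a class of weakly confining potentials in every dimension. We use only the weak formulation and the energy inequality, so shocks and vacuum are allowed.

The difficulty can be seen in the virial identity, obtained by testing the momentum equation with $x$. Inside a cluster, pressure and attraction are both large and nearly cancel. Their difference can be much larger than the weak attraction between clusters. We therefore replace $x$ by a monotone vector field that is \emph{constant} on every dense cluster, so that the forces inside the cluster drop out. This field changes with the solution, which has no regularity. We make it the gradient of a semiconcave functional of the particle positions, and then all the errors due to inertia are bounded by $\int_0^\infty D\rd t$. The pressure outside the dense clusters is controlled by a second functional, built from optimal transport. Newtonian gravity in $\R^3$ is a borderline case for this scheme, and needs one more observation: a cluster that cannot be separated from its neighbors is attracted by them at many different scales.

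Several ingredients come from elsewhere. Convex functions that are flat along clusters were introduced by Graf \cite{Graf} in $N$-body scattering. Our fields are variants of sum-of-norms (convex) clustering \cite{HJBV,DM}. Second time derivatives of transport distances along \eqref{eq} appear in \cite{CCT}. The gain of a factor $\rho^{1/d}$ through the Monge--Amp\`ere equation is the mechanism of Serre's compensated integrability \cite{Serre}, and projections onto density constraints are studied in \cite{DMSV}.

Section 2 contains the main result. In section 3 we prove the basic virial inequality, and derive a moment bound from two propositions. Section 4 constructs the clustering functionals. The two propositions are proved in sections 5 and 6, and the main result in section 7. Section 8 lists open questions.

\section{The main result}

We make the following assumptions.
\begin{itemize}
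\item {\bf (A1)} $W\in C^1(0,\infty)$, $W'>0$, and $\lim_{r\to\infty}W(r)=0$.
\item {\bf (A2)} For some $\alpha\ge\beta>1$ and $c_\alpha,C_\beta>0$,
\[
W'(r)\ge c_\alpha r^{-\alpha}\quad(r\ge1),\qquad W'(r)\le C_\beta r^{-\beta}\quad(r>0).
\]
If $d=1$, then $W'$ is bounded. If $d\ge2$, then $\beta\le2$ and $\beta<d$.
\item {\bf (A3)} If $d=1$, then $m>\alpha$. If $d\ge2$, then $m>1+\frac{\beta-1}{d}$, and either $\alpha=\beta$ or $\alpha<1+\vartheta$, where
\begin{equation}\label{sigma}
\sigma=\frac{m-2}{2-\beta+(d-1)(m-1)},\qquad \vartheta=1+(2-\beta)\sigma .
\end{equation}
\item {\bf (A4)} $(\rho,u)$ is a \emph{finite-energy weak solution}, in the following sense. The curve $\rho(t)$, $t\ge0$, is a narrowly continuous curve of probability densities, and $\int|x|^2\rho(0)\rd x<\infty$. For $t$ in a set of full measure containing $0$, we have $\rho(t)\in L^m$ and $D(t)<\infty$, and for $t_1<t_2$ in this set,
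\[
\cE(t_2)+\int_{t_1}^{t_2}D\rd t\le\cE(t_1).
\]
If $W'$ is unbounded, then $\iint|x-x'|^{-\beta}\rho(t,x)\rho(t,x')\rd x\rd x'\in L^1_{\rm loc}([0,\infty))$. Finally, \eqref{eq} holds in the sense of distributions.
\end{itemize}

Let $\cS$ be the set of \emph{steady states}, that is, of bounded probability densities satisfying \eqref{steady} in distributions. Limits as $t\to\infty$ are taken within the set of times in {\bf (A4)}.

\begin{theorem}\label{thm_main}
Assume {\bf (A1)}--{\bf (A4)}.
\begin{itemize}
\item[(i)] $\cE(t)$ converges to the energy of an element of $\cS$, and
\[
\lim_{T\to\infty}\frac1T\int_0^T\operatorname{dist}_{L^1\cap L^m}(\rho(t),\cS)\rd t=0 .
\]
\item[(ii)] Suppose that $\cS$ consists of the translates of a single density $\rho_\infty$. Then there are points $x(t)\in\R^d$ such that
\begin{equation}\label{conv}
\|\rho(t,\cdot+x(t))-\rho_\infty\|_{L^1\cap L^m}+\int\rho|u|^2\rd x\to0\qquad\text{as }t\to\infty .
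\end{equation}
\end{itemize}
\end{theorem}

The hypothesis of (ii) holds whenever $m\ge2$ and $W$ is smooth away from the origin \cite[Theorem 1.1]{DYY}. It also holds for the Newtonian potential when $m>2-2/d$: steady states are radially decreasing up to translation \cite{CHVY}, and there is only one such state of given mass \cite{LY,KY}. In particular:

\begin{corollary}\label{cor}
Let $d=3$, let $W$ be a positive multiple of $-1/r$, and let $m>4/3$. Then every solution as in {\bf (A4)} satisfies \eqref{conv}, where $\rho_\infty$ is the Lane--Emden star of the same mass.
\end{corollary}

We comment on the assumptions.
\begin{enumerate}
\item For $d=1$, the condition $m>\alpha$ is the one found in \cite{Shu1} for \eqref{ade}.
\item For $W=-r^{-k}$ with $0<k\le1$ and $k<d-1$, we have $\alpha=\beta=k+1$. Then {\bf (A3)} is the whole diffusion-dominated range $m>1+k/d$. The bound $4/3$ in Corollary \ref{cor} is sharp, since at $m=4/3$ steady states exist for only one value of the mass \cite{BCL}.
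\item Only the size of $W'$ matters. If $W'\sim(1+r)^{-\alpha}$ and $m>2$, we may take $\beta$ close to $1$. The theorem then applies for
\[
1<\alpha<2+\frac{m-2}{1+(d-1)(m-1)}.
\]
\item For Riesz potentials, the integrability condition in {\bf (A4)} says that the integral defining the force converges absolutely. It is automatic if $\rho$ is bounded or if $m\ge2d/(2d-\beta)$.
\item The theorem concerns every solution, and we do not address existence. See \cite{CCYZ,CCCY} for large-data existence results for closely related systems.
\item Any positive mass, friction coefficient and pressure constant can be scaled to $1$ without affecting {\bf (A1)}--{\bf (A3)}.
\end{enumerate}

\section{Notations and outline of the proof}

\subsection{Notations}

\begin{itemize}
\item {\bf (A1)}--{\bf (A4)} are assumed from now on. Constants $C,c>0$ depend only on $d$, $m$, $W$ and the initial data, unless a subscript indicates otherwise. We write $\rho(S)=\int_S\rho\rd x$.

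\item For $d=1$ we put $\sigma=0$ and $\vartheta=m-1$. In all cases {\bf (A3)} gives $\sigma>-1$. It also gives $\vartheta>\alpha-1$, except in the \emph{critical case} $d\ge3$, $\alpha=\beta=2$, where $\vartheta=\alpha-1=1$.

\item For $0<b<d$, $0<r\le\infty$ and $f\ge0$,
\begin{equation}\label{HLS}
\iint_{|x-x'|<r}\frac{f(x)f(x')}{|x-x'|^b}\rd x\rd x'\le C_b\Big(\sup_x\int_{B(x,r)}f\Big)^{1-b/d}\int f^{1+b/d}\rd x .
\end{equation}
This follows from the Hardy--Littlewood--Sobolev (HLS) inequality \cite{LL} and H\"older's inequality, applied on overlapping cubes of side $3r$. Now $W$ is bounded if $d=1$, and $|W|\le Cr^{1-\beta}$ if $d\ge2$. Hence the energy inequality yields
\begin{equation}\label{apriori}
\|\rho(t)\|_{L^m}+D(t)+\int_0^\infty D\rd t\le C .
\end{equation}

\item Let $\kappa(x)=\exp(-\sqrt{1+|x|^2})$, so that $|\nabla\kappa|+|\nabla^2\kappa|\le C\kappa$. Let $\kappa_\epsilon$ be the multiple of $\kappa(\cdot/\epsilon)$ with integral $1$, and set $\rho_\epsilon(t)=\rho(t)*\kappa_\epsilon$. A probability density is \emph{regular} if it is smooth, positive and bounded, with finite second moment. Each $\rho_\epsilon(t)$ is regular.

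\item Let $\Omega=(0,1)$ with Lebesgue measure $\P$ and expectation $\E$, and let $H=L^2(\Omega;\R^d)$ with norm $\|\cdot\|$. A prime denotes evaluation at an independent second point, and $\E'$ integrates over that point only. For $S\subset\Omega$, let $X_S$ be obtained from $X$ by replacing it on $S$ with its mean over $S$. We write
\[
N_S(X)=\E\,\one_S\one_S'|X-X'|,\qquad N=N_\Omega .
\]

\item A functional $\Phi$ on $H$ is \emph{invariant} if it is unchanged by measure-preserving bijections of $\Omega$. Given a regular $\rho$, we identify $\Omega$ with the probability space $(\R^d,\rho\rd x)$ and denote the identity map by $Z$. Elements of $H$ are then vector fields on $\R^d$, and we write $\Phi[\rho]=\Phi(Z)$.

\item The \emph{attraction} and the \emph{virial} of a vector field $\xi$ are
\begin{align*}
\cA[\rho,\xi]&=\frac12\iint(\xi(x)-\xi(x'))\cdot\nabla W(x-x')\rho(x)\rho(x')\rd x\rd x',\\
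\cV[\rho,\xi]&=\int\rho^m\dv\xi\rd x-\cA[\rho,\xi].
\end{align*}
Here $\dv\xi$ is the pointwise divergence, defined almost everywhere. If $\xi$ is monotone, the integrand of $\cA$ is nonnegative.
\end{itemize}

\subsection{Outline of the proof}

We call $\Phi:H\to[0,\infty)$ a \emph{multiplier} if it has the following two properties, with $\Lambda=10$.
\begin{itemize}
\item $\Phi$ is continuous and invariant, and $\Phi-\frac\Lambda2\|\cdot\|^2$ is concave.
\item There is $a\in\{0,1\}$ such that, for each regular $\rho$, some field $\xi_\rho$ satisfies
\begin{equation}\label{super}
\Phi(Z+Y)\le\Phi(Z)+\E\,\xi_\rho\cdot Y+\tfrac\Lambda2\|Y\|^2\qquad\forall Y\in H,
\end{equation}
and $\sup_\rho\|\xi_\rho-ax\|_{L^\infty}<\infty$.
\end{itemize}
By Lemma \ref{lem_inv}(a) below, $\Lambda x-\xi_\rho$ is monotone. Hence $\xi_\rho$ is locally of bounded variation and differentiable a.e., and the symmetric part of its distributional gradient is at most $\Lambda I$ \cite{AA}. Taking $Y=-\xi_\rho/\Lambda$ in \eqref{super} gives
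\begin{equation}\label{xiL2}
\|\xi_\rho\|^2\le2\Lambda\Phi[\rho].
\end{equation}

The next lemma turns a bound on the virial of a multiplier into an estimate for \eqref{eq}.

\begin{lemma}\label{lem_basic}
Let $\Phi$ be a multiplier with $\cV[\rho,\xi_\rho]\le-F[\rho]$ for all regular $\rho$, where $t\mapsto F[\rho_\epsilon(t)]$ is locally integrable. Put $f(t)=\Phi[\rho_\epsilon(t)]$. Then for $0\le t_1<t_2$,
\[
f(t_2)+\int_{t_1}^{t_2}F[\rho_\epsilon]\rd t\le f(t_1)+C\Big(\sqrt{f(t_1)}+\sqrt{f(t_2)}+\int_{t_1}^{t_2}D\rd t\Big)+o(1).
\]
Here $C$ does not depend on $\Phi$, and $o(1)\to0$ as $\epsilon\to0$ with $\Phi,t_1,t_2$ fixed. In particular,
\begin{equation}\label{basic}
\tfrac12f(T)+\int_0^TF[\rho_\epsilon]\rd t\le2f(0)+C+o(1).
\end{equation}
\end{lemma}

\begin{proof}
{\bf STEP 1}: particle paths. Write $\varrho=\rho_\epsilon$, $v=(\rho u)*\kappa_\epsilon/\varrho$, and
\[
\Sigma=(\rho u\otimes u+\rho^mI)*\kappa_\epsilon-\varrho v\otimes v .
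\]
Then $\partial_t\varrho+\nabla\cdot(\varrho v)=0$ and
\begin{equation}\label{moll}
\varrho(\partial_tv+v\cdot\nabla v+v)=-\nabla\cdot\Sigma-(\rho\nabla W*\rho)*\kappa_\epsilon .
\end{equation}
Jensen's inequality gives $\Sigma\ge\varrho^mI$ and $\int\varrho|v|^2\le D$. Moreover,
\begin{equation}\label{trace}
\int(\tr\Sigma-d\varrho^m+\varrho|v|^2)\rd x=D+d\int(\rho^m-\varrho^m)\rd x .
\end{equation}
Since $|\nabla\kappa_\epsilon|\le C_\epsilon\kappa_\epsilon$, we have $|\nabla\Sigma|\le C_\epsilon(\rho|u|^2+\rho^m)*\kappa_\epsilon$. So the right side of \eqref{moll} is integrable on $(0,T)\times\R^d$.

The field $v$ is locally bounded and locally Lipschitz in $x$. By \cite[Proposition 8.1.8]{AGS}, its flow $Z(t)$ exists globally for almost every starting point and carries $\varrho(0)$ to $\varrho(t)$. The flow is injective, so it identifies $\Omega=(\R^d,\varrho(0))$ with $(\R^d,\varrho(t))$. We have $\|\dot Z\|^2=\int\varrho|v|^2$, and $\ddot Z\in L^1((0,T)\times\Omega)$ by \eqref{moll}.

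{\bf STEP 2}: mollification errors. In the rest of this proof, $o(1)$ denotes a function of $t$ tending to $0$ in $L^1(0,T)$. Clearly $\int(\rho^m-\varrho^m)=o(1)$. We claim that
\begin{equation}\label{comm}
\|(\rho\nabla W*\rho)*\kappa_\epsilon-\varrho\nabla W*\varrho\|_{L^1}+|\cA[\rho,x]-\cA[\varrho,x]|=o(1).
\end{equation}
If $W'$ is bounded, so is $(1+r)W'$, and \eqref{comm} follows from $\varrho\to\rho$ in $L^1$. Otherwise $(1+r)W'\le C(1+r^{-\beta})$. The kernel $|x|^{-\beta}$ is positive definite, so mollification decreases $\iint|x-x'|^{-\beta}\rho\rho'$. By Fatou's and Scheff\'e's lemmas, $|x-x'|^{-\beta}\varrho\varrho'\to|x-x'|^{-\beta}\rho\rho'$ in $L^1((0,T)\times\R^{2d})$. This gives \eqref{comm}.

{\bf STEP 3}: the second derivative. Let $M=\frac12\int|x|^2\varrho$, which differs from $\frac12\int|x|^2\rho$ by a constant. Testing \eqref{eq} with truncations of $|x|^2/2$ and of $x$, and using STEP 2, we get
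\begin{equation}\label{virial}
M''+M'=D+\cV[\varrho,x]+o(1).
\end{equation}

Next let $g=f-aM$, and let $\zeta=\xi_\varrho-ax$, a uniformly bounded field. Inequality \eqref{super} also holds for $\Phi-\frac a2\|\cdot\|^2$ and $\zeta$. Thus $g'=\E\,\zeta\cdot\dot Z$ a.e., and
\[
g(t+\tau)+g(t-\tau)-2g(t)\le\int_{-\tau}^{\tau}\Big((\tau-|s|)\,\E\,\zeta(t)\cdot\ddot Z(t+s)+\frac{\Lambda\tau}2\|\dot Z(t+s)\|^2\Big)\rd s .
\]
After division by $\tau^2$, the right side differs from $\E\,\zeta\cdot\ddot Z+\Lambda\|\dot Z\|^2$ by at most a function that tends to $0$ in $L^1_{\rm loc}$ as $\tau\to0$.

The measure $\Lambda I-\nabla\zeta$ has nonnegative symmetric part, and $\Sigma\ge\varrho^mI$. Integrating by parts with a cutoff at infinity, we obtain
\[
-\int\zeta\cdot(\nabla\cdot\Sigma)\rd x\le\Lambda\int\tr\Sigma\rd x-\int\varrho^m(d\Lambda-\dv\zeta)\rd x .
\]
Combined with \eqref{moll}, \eqref{trace} and \eqref{comm}, this gives
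\[
\E\,\zeta\cdot\ddot Z+\Lambda\|\dot Z\|^2+g'\le\Lambda D+\cV[\varrho,\zeta]+o(1).
\]
Since $\cV[\varrho,\zeta]\le-F[\varrho]-a\cV[\varrho,x]$, adding $a$ times \eqref{virial} yields
\[
f''+f'+F[\varrho]\le(\Lambda+1)D+o(1)
\]
in distributions. Finally $|f'|\le\sqrt{2\Lambda fD}\le C\sqrt f$ by \eqref{xiL2} and \eqref{apriori}. Integration in time gives the claim.
\end{proof}

The proof of Theorem \ref{thm_main} now has two parts.
\begin{enumerate}
\item We apply Lemma \ref{lem_basic} to two families of multipliers, indexed by a length scale. Summing over the scales gives tightness for most times (Theorem \ref{thm_moment}).
\item At such times we prove strong convergence to a steady state, and conclude by the monotonicity of the energy (section 7).
\end{enumerate}

\subsection{Time-averaged estimate of a moment}

\begin{theorem}\label{thm_moment}
There is $s>0$ such that $\km_s(t):=\iint|x-x'|^s\rho(t,x)\rho(t,x')\rd x\rd x'$ satisfies
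\[
\int_0^T\km_s(t)\rd t\le CT\qquad\text{for all }T\ge1 .
\]
\end{theorem}

To a number $\lambda>0$, which plays the role of a mass per unit length, we associate
\[
R=1/\lambda,\qquad L=\lambda^\sigma,\qquad\bar\rho_\lambda=\lambda L^{1-d}.
\]
Since $\sigma>-1$, we have $L/R\to0$ as $\lambda\to0$. For $d\ge2$, the choice \eqref{sigma} gives
\begin{equation}\label{scales}
\bar\rho_\lambda^{\,m-1}=\lambda L^{2-\beta}=\lambda^\vartheta .
\end{equation}
Given a regular $\rho$ and $0<\delta\le1$, define the \emph{dilute sets}
\begin{align*}
G_\lambda&=\{x:\rho(B(x,r))\le\lambda(r+L)\ \text{ for all }r>0\},\\
G_\lambda^\delta&=\{x\in G_\lambda:\rho(B(x,5L))\le6\delta\lambda L\}.
\end{align*}
Note that $G^1_\lambda=G_\lambda$, and that $G_\lambda=\R^d$ for $\lambda\ge1$. With $z=\rho/\bar\rho_\lambda$, let
\[
\cQ_\lambda^\delta=\delta^{-1/d}\int_{G_\lambda^\delta}\rho\,z^{m-1+1/d}\rd x\quad(d\ge2),\qquad\cQ_\lambda^\delta=0\quad(d=1).
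\]
We fix $A\ge3600$ with $A^{1+\sigma}\ge3600$, and put $A_1=16d+40$.

The first proposition controls the pressure on the dilute sets. The second says that the gas contracts at scale $R$, up to this pressure.

\begin{proposition}\label{prop_dilute}
Let $d\ge2$ and $\lambda,\delta\in(0,1]$. There is a multiplier with $\Phi\le\frac12\|\cdot\|^2+3L^2$ such that, for all regular $\rho$,
\[
\lambda^{-\vartheta}\cV[\rho,\xi_\rho]\le-c\,\cQ_\lambda^\delta+C\int_{G_{A\lambda}}\rho\,(1+z^{m-1}+z^{\beta/d})\rd x .
\]
\end{proposition}

\begin{proposition}\label{prop_contract}
For every $\eta\in(0,1]$ there are $\delta,\lambda_*\in(0,1]$ with the following property. For each $\lambda\le\lambda_*$ there is a multiplier with $\frac14\|\cdot\|^2-CR^2\le\Phi\le\frac12\|\cdot\|^2$ such that, for all regular $\rho$,
\begin{align*}
\cV[\rho,\xi_\rho]\le&-c\lambda^{\alpha-1}\,\P(A_1R\le|Z-Z'|<AA_1R)\\
&+\min\{C\lambda^\vartheta,\eta\lambda^{\alpha-1}\}\big(\cQ_\lambda^1+\cQ_\lambda^\delta+\rho(G_\lambda)\big).
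\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_moment}]
Let $\lambda_j=A^{-j}$ and $R_j=A^j$ for $j\ge0$. Put $\gamma=2\max\{0,-\sigma\}<2$, so that $L^2\le R^\gamma$ for $\lambda\le1$. Evaluating everything on $\rho_\epsilon(t)$, set
\[
q_j^\delta=\int_0^T\cQ^\delta_{\lambda_j}\rd t,\qquad g_j=\int_0^T\rho_\epsilon(G_{\lambda_j})\rd t,\qquad\hat g_j=\sum_{i=0}^jA^{i-j}g_i,
\]
\[
p_j=\int_0^T\P(A_1R_j\le|Z-Z'|<A_1R_{j+1})\rd t .
\]

{\bf STEP 1}: the pressure. Let $d\ge2$. The exponents $m-1$ and $\beta/d$ are smaller than $m-1+1/d$, and the ratio $\bar\rho_{\lambda_{j-1}}/\bar\rho_{\lambda_j}$ is a constant. So Proposition \ref{prop_dilute}, \eqref{basic} and Young's inequality give
\[
q_j^\delta\le A^{-1}q_{j-1}^1+Cg_{j-1}+CR_j^{\vartheta+\gamma}+o(1),\qquad j\ge1 .
\]
For $j=0$ the same holds with $j-1$ replaced by $0$, because $G_A=G_1$. Since $q_0^1<\infty$, induction gives
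\begin{equation}\label{qj}
q_j^\delta\le CR_j^{\vartheta+\gamma}+C\hat g_j+o(1),
\end{equation}
with $C$ independent of $\delta$. For $d=1$ this is trivial.

{\bf STEP 2}: growth of the second moment. We combine Proposition \ref{prop_contract}, \eqref{basic} and \eqref{qj}. For $j\ge j_0(\eta)$, the multiplier $\Phi_j$ at level $\lambda_j$ satisfies
\begin{equation}\label{pj}
R_j^{\alpha-1}\Phi_j[\rho_\epsilon(T)]+p_j\le CR_j^{\alpha-1+\gamma}+C\eta\,\hat g_j+o(1).
\end{equation}
Take $\eta=1$, use $\hat g_j\le2T$, and let $\epsilon\to0$. This gives $\int|x|^2\rho(T)\le CR_j^2+CTR_j^{1-\alpha}$. Optimizing in $j$, we get
\begin{equation}\label{M2}
\int|x|^2\rho(T)\rd x\le C(1+T)^{2/(\alpha+1)} .
\end{equation}

{\bf STEP 3}: summation over the scales. Since $\gamma<2$, we can fix $s\in(0,\frac12]$ with
\begin{equation}\label{s}
\frac{2-s}{s+\alpha-1+\gamma}\ge\frac2{\alpha+1}.
\end{equation}
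Let $I_\epsilon=\int_0^T\E|Z-Z'|^s\rd t$, which is finite. If $\lambda L\le\frac14$ and $x\in G_\lambda$, then the ball $B(x,R/4)$ has mass at most $\frac12$. Hence $\rho_\epsilon(G_\lambda)\le2\,\P(|Z-Z'|\ge R/4)$ for such $\lambda$, and so
\[
\sum_jR_j^s\hat g_j\le C\sum_jR_j^sg_j\le C(T+I_\epsilon).
\]
For $J\ge j_0(\eta)$ and $T\ge1$, the estimates \eqref{pj} and \eqref{M2} now give
\begin{align*}
I_\epsilon&\le C_\eta T+C\sum_{j=j_0}^JR_j^sp_j+CR_J^{s-2}\int_0^T\E|Z-Z'|^2\rd t\\
&\le C_\eta T+C\eta I_\epsilon+CR_J^{s+\alpha-1+\gamma}+CR_J^{s-2}T^{1+\frac2{\alpha+1}}+o(1).
\end{align*}
Fix $\eta$ with $C\eta\le\frac12$. Let $J\ge j_0$ be the smallest index with $R_J^{s+\alpha-1+\gamma}\ge T$. By \eqref{s} we get $I_\epsilon\le CT+o(1)$. It remains to let $\epsilon\to0$.
\end{proof}

\section{Variants of convex clustering}

Convex clustering replaces the positions $Z$ by the minimizer $X$ of $\frac12\|X-Z\|^2+\lambda^{-1}N(X)$. This collapses every dense group of particles to a point, but it also distorts the dilute parts. We introduce two substitutes for $N$ whose distortion we can control.

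\subsection{A basic lemma}

\begin{lemma}\label{lem_inv}
Let $\Psi:H\to\R$ be convex, continuous and invariant, and let $Y\in\partial\Psi(X)$.
\begin{itemize}
\item[(a)] $(Y-Y')\cdot(X-X')\ge0$ for all pairs of points outside a null subset of $\Omega$.
\item[(b)] $\Psi(X_S)\le\Psi(X)$ for every $S\subset\Omega$.
\item[(c)] Suppose that
\begin{equation}\label{kink}
\Psi(X)\ge\Psi(X_S)+\lambda^{-1}N_S(X),
\end{equation}
that $Y$ maps $S$ into a closed ball of radius $r$, and that $\P(S)>\lambda r$. Then $X$ is constant on $S$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Every measure-preserving bijection $\tau$ satisfies $\E\,Y\cdot(X\circ\tau-X)\le0$. Suppose that (a) fails for two points in the support of the law of $(X,Y)$. Choose two sets of equal measure on which $(X,Y)$ is close to these points. Exchanging them gives a contradiction.

(b) Let $\tau$ be ergodic on $S$ and the identity elsewhere. By the mean ergodic theorem, the averages of $X\circ\tau^k$ converge to $X_S$ in $H$.

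(c) Since $X-X_S$ vanishes off $S$ and has mean zero,
\[
\frac{\P(S)}\lambda\,\E|X-X_S|\le\frac{N_S(X)}\lambda\le\E\,Y\cdot(X-X_S)\le r\,\E|X-X_S| .\qedhere
\]
\end{proof}

\subsection{Clustering inside cells}

Let $\lambda>0$ and $0<M\le1$. A \emph{cell} is a measurable function $\chi:\Omega\to[0,1]$ with $\E\chi\le M$. Define
\begin{align*}
w(\chi,X)&=\frac1\lambda\E\,\chi\chi'|X-X'|-\frac14\min_{y\in\R^d}\E\,\chi|X-y|^2,\\
P_{\lambda,M}(X)&=\sup\sum_iw(\chi_i,X).
\end{align*}
The supremum is over finite families of cells with $\sum_i\chi_i\le1$. The functional $P=P_{\lambda,M}$ is invariant, and $0\le P(X)\le2M\lambda^{-1}\|X\|$. For a fixed family,
\begin{equation}\label{cells}
\frac{\|X\|^2}4+\sum_iw(\chi_i,X)=\frac14\E\Big(1-\sum_i\chi_i\Big)|X|^2+\sum_i\Big(\frac{|\E\chi_iX|^2}{4\,\E\chi_i}+\frac{\E\chi_i\chi_i'|X-X'|}\lambda\Big).
\end{equation}
Therefore $\hat P:=P+\frac14\|\cdot\|^2$ is convex and continuous. We write $\partial P(X)=\partial\hat P(X)-X/2$.

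\begin{lemma}\label{lem_P}
\begin{itemize}
\item[(a)] Let $y_S$ be the mean of $X$ over $S$. Then $\hat P$ satisfies \eqref{kink} provided that
\begin{equation}\label{room}
\P(|X_S-y_S|\le32M/\lambda)\le M .
\end{equation}
This condition always holds when $M=1$.
\item[(b)] Every $\zeta\in\partial P(X)$ satisfies $|\zeta|\le\min\{10M/\lambda,\ r_X(X)\}$ a.e., where
\[
r_X(y)=\max\{r\ge0:\P(|X-y|\le r)\ge\lambda r/33\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Call a nonzero cell \emph{tight} for $X$ if $|X-y|\le16\,\E\chi/\lambda$ on $\{\chi>0\}$, where $y=\E\chi X/\E\chi$. We first show that the supremum may be restricted to tight cells. Given a cell $\chi^0$, maximize the weak-$*$ continuous function $w(\cdot,X)$ over $0\le\chi\le\chi^0$. If the maximizer $\chi$ is nonzero, then on $\{\chi>0\}$ its optimality gives
\[
\frac14|X-y|^2\le\frac2\lambda\E'\chi'|X-X'|\le\frac2\lambda\big(|X-y|\,\E\chi+\E\chi|X-y|\big).
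\]
So the essential supremum $r$ of $|X-y|$ on this set is finite, and $r^2/4\le4r\,\E\chi/\lambda$. Thus $\chi$ is tight.

(a) Take a family of cells that are tight for $X_S$. Those which do not vanish on $S$ are supported in the event in \eqref{room}. So $S$ can be redistributed among them without violating $\E\chi_i\le M$.

Since $X_S$ is constant on $S$, the sum $\sum_iw(\chi_i,X_S)$ depends on the restrictions $\chi_i|_S$ only through the numbers $\E\chi_i\one_S$, and it is a convex function of these numbers. Without decreasing the sum, we may therefore give all of $S$ to one cell or to none. In the second case we add the cell $\one_S$, whose value is $0$.

Now one cell equals $1$ on $S$ and the others vanish there. When $X_S$ is replaced by $X$, the quadratic terms on the right of \eqref{cells} do not change. By Jensen's inequality, the remaining terms increase by at least $N_S(X)/\lambda$.

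(b) Let $Y$ be bounded and $\tau>0$. If $\chi$ is tight for $X+\tau Y$, then
\[
w(\chi,X+\tau Y)-w(\chi,X)\le\frac{10\,\E\chi}\lambda\,\tau\,\E\chi|Y|+\frac{\tau^2}4\E\chi|Y|^2 .
\]
The values of $X$ on $\{\chi>0\}$ have diameter at most $32\,\E\chi/\lambda+2\tau\|Y\|_\infty$. Hence $\E\chi/\lambda\le\max\{2\tau\|Y\|_\infty,\ r_X(X)/33\}$ on this set. We sum over a nearly optimal family for $X+\tau Y$ and let $\tau\to0$. This gives $\E\,\zeta\cdot Y\le\E\,|Y|\min\{10M/\lambda,r_X(X)\}$, and $Y$ was arbitrary.
\end{proof}

\subsection{Sliced clustering}

This subsection is needed only in the critical case. We start with a scalar random variable $\mathsf z\in L^2(\Omega)$. The elements of $\partial N(y)$ are the functions $2\E'\mathsf s$, where $\mathsf s:\Omega^2\to[-1,1]$ is antisymmetric and equals $\operatorname{sgn}(y-y')$ wherever $y\ne y'$. By Lemma \ref{lem_inv}(a), the minimizer of $\frac12\E(y-\mathsf z)^2+tN(y)$ has the form $y=g_t(\mathsf z)$. Here $g_t$ is a nondecreasing $1$-Lipschitz function on the support of the law of $\mathsf z$, and $|g_t(a)-a|\le2t$.

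\begin{lemma}\label{lem_1d}
Let $0<s<t$, and suppose that $g_t$ is not constant on any neighborhood of $a$. Then for all $a'$,
\[
|a-a'|\le\Big(1+\frac{4s}{t-s}\Big)|g_s(a)-g_s(a')| .
\]
\end{lemma}

\begin{proof}
Let $y=g_s(\mathsf z)$, and let $\hat y$ minimize $\frac12\E(\hat y-y)^2+(t-s)N(\hat y)$. Since $\hat y$ is a nondecreasing function of $y$, we have $\partial N(y)\subset\partial N(\hat y)$. So $\mathsf z-\hat y\in t\,\partial N(\hat y)$, that is, $\hat y=g_t(\mathsf z)$.

Jensen's inequality gives $N(\hat y)\ge N(\hat y_S)+N_S(\hat y)$ for every $S$. By assumption, $\hat y$ is not constant on $S=\{|y-g_s(a)|\le r\}$ for any $r>0$. So Lemma \ref{lem_inv}(c) gives
\[
\P(|y-g_s(a)|\le r)\le\frac r{t-s},\qquad r\ge0 .
\]
Now take $r=|g_s(a)-g_s(a')|$. Since $\mathsf z-y\in s\,\partial N(y)$, the description of $\partial N$ gives $|a-a'|\le r+4s\,\P(|y-g_s(a)|\le r)$.
\end{proof}

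Let $\varpi$ be the uniform measure of total mass $d$ on the pairs $(e,t)\in\mathbb S^{d-1}\times[R,2R]$, so that $\int e\otimes e\rd\varpi=I$. Define
\[
P^{\rm sl}_\lambda(X)=\inf\Big\{\int\Big(\frac12\E(y_{e,t}-e\cdot X)^2+tN(y_{e,t})\Big)\rd\varpi\ :\ \int e\,y_{e,t}\rd\varpi=X\Big\}.
\]
This functional is convex and invariant, and $0\le P_\lambda^{\rm sl}\le CR\|\cdot\|$. It satisfies \eqref{kink} for all $X$ and $S$. To see this, average each $y_{e,t}$ over $S$, and use $\int N_S(y_{e,t})\rd\varpi\ge N_S(X)$.

Under the constraint, $\int(y_{e,t}-e\cdot X)^2\rd\varpi=\int y_{e,t}^2\rd\varpi-|X|^2$. So the minimization of $\frac12\|X-Y\|^2+P^{\rm sl}_\lambda(X)$ splits into scalar problems. Its minimizer is
\begin{equation}\label{slice}
X=\int e\,g_{e,t}(e\cdot Y)\rd\varpi,\qquad\text{and}\qquad|X-Y|\le4dR,
\end{equation}
where $g_{e,t}$ is the function $g_t$ associated with $\mathsf z=e\cdot Y$.

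The purpose of slicing is the next lemma. It says that a map which is not almost flat at a point cannot contract much at any larger scale around that point.

\begin{lemma}\label{lem_nondeg}
Let $\rho$ be regular, let $\ell=M/\lambda'$, and let $X$ minimize
\[
\tfrac12\|X-Z\|^2+P^{\rm sl}_\lambda(X)+P_{\lambda',M}(X).
\]
For each $\delta\in(0,1)$ there is $K_\delta\ge1$, depending only on $\delta$ and $d$, such that for a.e. $x$ with $\dv X(x)\ge\delta$,
\[
|x-x'|\le K_\delta(|X(x)-X(x')|+\ell)\qquad\text{for all }x'.
\]
\end{lemma}

\begin{proof}
We have $x=Y+\zeta$, where $X$ and $Y$ are related by \eqref{slice} and $\zeta\in\partial P_{\lambda',M}(X)$. By Lemma \ref{lem_P}(b), $|\zeta|\le10\ell$. Lemma \ref{lem_inv}(a) gives
\[
|X-X'|^2\le(Y-Y')\cdot(X-X')\le(x-x')\cdot(X-X')+\tfrac12|X-X'|^2 .
\]
So $X$ is $2$-Lipschitz, and $(Y-Y')\cdot(X-X')\le2|x-x'||X-X'|$.

Put $\Delta_{e,t}=g_{e,t}(e\cdot Y)-g_{e,t}(e\cdot Y')$. Then
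\begin{equation}\label{Delta}
(Y-Y')\cdot(X-X')=\int|\Delta_{e,t}|\,|e\cdot(Y-Y')|\rd\varpi\ge\int\Delta_{e,t}^2\rd\varpi .
\end{equation}
Also $|X-X'|^2\le\varpi(\Delta\ne0)\int\Delta^2\rd\varpi$. Together these give
\[
|X-X'|\le2\varpi(\Delta\ne0)\,|x-x'| .
\]

Let $x$ be a point where $X$ is differentiable and $Y$ is approximately continuous. Let $\Gamma$ be the set of $(e,t)$ such that $y\mapsto g_{e,t}(e\cdot y)$ is not constant on any neighborhood of $Y(x)$ in the support of the law of $Y$. Letting $x'\to x$ along a set of density one, we get $\dv X(x)\le2d\,\varpi(\Gamma)$.

Suppose that $\dv X(x)\ge\delta$, and let $\delta_1=\delta/(8d^2)$. Then $\Gamma$ fills at least a fraction $4\delta_1$ of $\mathbb S^{d-1}\times[R,2R]$. So for some $t\ge(1+2\delta_1)R$, the slice $U=\{e:(e,t)\in\Gamma\}$ fills at least a fraction $2\delta_1$ of the sphere. By Lemma \ref{lem_1d},
\[
|e\cdot(Y-Y')|\le(1+8/\delta_1)|\Delta_{e,s}|\qquad\text{for }e\in U,\ R\le s\le(1+\delta_1)R .
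\]
Inserting this in \eqref{Delta} gives
\[
(Y-Y')\cdot(X-X')\ge c_\delta\int_U|e\cdot(Y-Y')|^2\rd e\ge c_\delta'|Y-Y'|^2 .
\]
Thus $|Y-Y'|\le|X-X'|/c'_\delta$. Since $|x-x'|\le|Y-Y'|+20\ell$, the lemma follows.
\end{proof}

\section{The pressure on the dilute sets}

\subsection{Projection onto a density constraint}

Given $L>0$, let $\mu(a,b)=\frac12(a+b)-\frac12L^2\psi((a-b)/L^2)$. Here $\psi$ is smooth and convex, with $\psi(\tau)=|\tau|$ for $|\tau|\ge1$. The function $\mu$ is concave, nondecreasing in each variable, and satisfies $\partial_a\mu+\partial_b\mu=1$. Moreover $\mu(a,b)\le\min\{a,b\}$, with equality when $|a-b|\ge L^2$.

Let $\nu\in L^1_{\rm loc}(\R^d)$ satisfy $\nu\ge\nu_0>0$, and let $h:\Omega\to[-L^2,2L^2]$. Define
\begin{align*}
\phi_q(x)&=\min_y\big(\tfrac12|x-y|^2+q(y)\big),\\
\Theta_\nu(Z,h)&=\sup_q\Big(\E\,\mu(\phi_q(Z),h)-\int q\,\nu\rd y\Big).
\end{align*}
The supremum is over bounded lower semicontinuous $q\ge0$. Informally, $\Theta_\nu$ is the cost of moving the particles until their density is at most $\nu$, when a particle may instead opt out at the price $h$.

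The function $\phi_q(x)-\frac12|x|^2$ is jointly concave in $(q,x)$. Therefore
\begin{equation}\label{Thconc}
\frac{\Theta_\nu(Z+V,h_+)+\Theta_\nu(Z-V,h_-)}2\le\Theta_\nu(Z,h)+\frac{\|V\|^2}2+\E\Big|\frac{h_++h_-}2-h\Big| .
\end{equation}

\begin{lemma}\label{lem_proj}
The supremum is attained by a $3L$-Lipschitz function $q\le3L^2$. Let $\rho$ be regular, and put $\phi=\phi_q$, $\omega=\partial_a\mu(\phi,h)$ and $\mathsf T=x-\nabla\phi$. Then $|\nabla\phi|\le3L$, and:
\begin{itemize}
\item[(a)] $\mathsf T_\#(\omega\rho)\le\nu$, and $\omega\rho\le\nu(\mathsf T)\det\nabla\mathsf T$ a.e. on $\{\omega>0\}$;
\item[(b)] $\phi(x)\le L^2$ whenever $6\rho(B(x,5L))\le\nu_0|B(x,L)|$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $q$, let $\tilde\phi=\min\{\phi_q,3L^2\}$ and $\tilde q(y)=\sup_x(\tilde\phi(x)-\frac12|x-y|^2)$. Then $\tilde q$ is $3L$-Lipschitz, $0\le\tilde q\le\min\{q,3L^2\}$, and $\phi_{\tilde q}\ge\tilde\phi$. Since $\mu(\tilde\phi,h)=\mu(\phi_q,h)$, the function $\tilde q$ does at least as well as $q$. A maximizer now exists by the Arzel\`a--Ascoli theorem and Fatou's lemma. The corresponding $\phi$ is also $3L$-Lipschitz and at most $3L^2$.

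(a) Let $0\le\varphi\in C_c(\R^d)$. Where $\phi$ is differentiable, $\mathsf T(x)$ is the only minimizer in the definition of $\phi(x)$. At such points, the right derivative of $\phi_{q+\tau\varphi}(x)$ at $\tau=0$ is $\varphi(\mathsf T(x))$. So optimality gives $\int\varphi(\mathsf T)\omega\rho\le\int\varphi\nu$. The map $\mathsf T$ is the gradient of a convex function, and the second claim is the Monge--Amp\`ere equation \cite[Theorem 4.4]{McC}.

(b) Replace $q$ by $0$ on $\overline{B(x,L)}$. This changes $\phi$ only in $B(x,5L)$, and by at most $3L^2$. So optimality gives $\nu_0\int_{B(x,L)}q\le3L^2\rho(B(x,5L))$. Hence $q\le L^2/2$ at some point of $B(x,L)$, and $\phi(x)\le L^2$.
\end{proof}

By (a) and the arithmetic-geometric mean inequality,
\begin{equation}\label{AMGM}
\dv\nabla\phi\le d-d\,\big(\rho/\nu(\mathsf T)\big)^{1/d}\qquad\text{a.e. on }\{\omega=1\}.
\end{equation}

\subsection{Proof of Proposition \ref{prop_dilute}}

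We want the dense clusters to opt out. If the price $h$ were computed from the positions $Z$, the resulting field would not be constant on these clusters. We compute it from the collapsed positions $X$ instead.

{\bf STEP 1}: construction of the multiplier. Let
\[
\bar\lambda=300\lambda,\qquad\Psi=\tfrac12\|\cdot\|^2+P_{\bar\lambda,1},\qquad\nu\equiv\frac{36\,\delta\,\bar\rho_\lambda}{|B(0,1)|}.
\]
Fix a smooth function $\mathsf f:[0,\infty)\to[-1,2]$ that equals $2$ on $[0,1]$ and $-1$ on $[2,\infty)$. For $X\in H$ put
\[
n_X(y)=\frac1{\bar\lambda L}\E\,\kappa\Big(\frac{y-X}L\Big),\qquad h_X=L^2\,\mathsf f(n_X(X)).
\]
If a cube of side $L$ meets $\{n_X\le2\}$, then $X$ lies in it with probability at most $C\bar\lambda L$. Summing over such cubes gives
\begin{equation}\label{schur}
\frac1{\bar\lambda L}\E\,\one_{\{n_X(X)\le2\}}\kappa\Big(\frac{y-X}L\Big)\le C\qquad\text{for all }y .
\end{equation}
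Using $|\nabla\kappa|+|\nabla^2\kappa|\le C\kappa$, the Cauchy--Schwarz inequality and \eqref{schur}, we get for all $X,Y\in H$
\begin{equation}\label{hess}
\E\big|\partial_\tau^2h_{X+\tau Y}|_{\tau=0}\big|\le\frac C{\bar\lambda L}\E\,\one_{\{n_X(X)\le2\}}\kappa\Big(\frac{X-X'}L\Big)|Y-Y'|^2\le C\|Y\|^2 .
\end{equation}

For a small constant $c_0\in(0,1]$, depending only on $d$, define
\[
\mathcal J(X,Z)=\E\,X\cdot Z-\Psi(X)+c_0\big(\Theta_\nu(Z,h_X)+L^2\big),\qquad\Phi(Z)=\sup_X\mathcal J(X,Z).
\]
Since $-L^2\le\Theta_\nu\le2L^2$, we have $0\le\Phi\le\frac12\|\cdot\|^2+3L^2$. The functional $\Psi-\frac14\|\cdot\|^2$ is convex. So \eqref{Thconc} and \eqref{hess} give
\begin{align*}
&\tfrac12\big(\mathcal J(X+Y,Z+V)+\mathcal J(X-Y,Z-V)\big)-\mathcal J(X,Z)\\
&\qquad\le\E\,Y\cdot V-\tfrac14\|Y\|^2+c_0\big(\tfrac12\|V\|^2+C\|Y\|^2\big)\le5\|V\|^2-\tfrac1{16}\|Y\|^2 .
\end{align*}
Thus the supremum over $X$ is attained, and $\Phi-5\|\cdot\|^2$ is concave and continuous.

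Let $\rho$ be regular. Let $X$ be the maximizer, and let $q,\phi,\omega$ be given by Lemma \ref{lem_proj} with $h=h_X$. Freezing $X$ and $q$ gives a functional of $Z$ that touches $\Phi$ from below and is Gateaux differentiable at the point of contact. Hence the field in \eqref{super} is
\[
\xi=X+c_0\,\omega\nabla\phi .
\]
Optimality in $X$, with $q$ frozen, gives
\begin{equation}\label{EL}
\hat Z:=x+\mathsf e+\nabla\mathsf g(X)\in\partial\Psi(X),
\end{equation}
where
\begin{align*}
\mathsf e&=c_0L^2(1-\omega)\,\mathsf f'(n_X(X))\nabla n_X(X),\\
\mathsf g(y)&=\frac{c_0L^2}{\bar\lambda L}\,\E\,(1-\omega)\,\mathsf f'(n_X(X))\,\kappa\Big(\frac{y-X}L\Big).
\end{align*}
By \eqref{schur}, if $c_0$ is small then $|\mathsf e|+|\nabla\mathsf g|\le L$ and $|\nabla^2\mathsf g|\le\frac14$. Lemmas \ref{lem_inv}(a) and \ref{lem_P}(b) now give
\begin{align}
(x+\mathsf e-x'-\mathsf e')\cdot(X-X')&\ge\tfrac14|X-X'|^2,\label{mono}\\
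|x-X|&\le r_X(X)+L,\label{displ}
\end{align}
where $r_X$ is defined with $\bar\lambda$. Since $r_X\le33/\bar\lambda$, the field $\xi-x$ is bounded independently of $\rho$. So $\Phi$ is a multiplier.

{\bf STEP 2}: the dense points. Let
\[
G'=\{x:\rho(B(x,r))\le6\bar\lambda(r+L)\ \text{ for all }r>0\}\supset G_\lambda .
\]
Suppose that $x\notin G'$, and let $S=B(x,r)$ violate this bound. The field $\hat Z$ maps $S$ into a ball of radius $r+L$. By \eqref{EL} and Lemmas \ref{lem_P}(a) and \ref{lem_inv}(c), $X$ is constant on $S$. Then $n_X(X)\ge6\kappa(0)>2$ on $S$, so $h_X=-L^2$, $\omega=0$ and $\mathsf e=0$ there. Countably many such balls cover the complement of $G'$. Therefore
\begin{equation}\label{dense}
\xi=X,\qquad\mathsf e=0,\qquad\dv\xi=0\qquad\text{a.e. outside }G'.
\end{equation}

{\bf STEP 3}: the dilute points. We claim that $r_X(X(x))\le L$ for a.e. $x\in G_\lambda$. Suppose not, and let $y_0=X(x)$. Whenever the closed ball of radius $r_X(y_k)$ around $y_k$ contains a point where $r_X>2r_X(y_k)$, call this point $y_{k+1}$. Since $r_X$ is bounded, the process stops at some $y_*$. With $r_*=r_X(y_*)$, we have
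\[
r_*>L,\qquad|y_*-X(x)|\le r_*,\qquad r_X\le2r_*\ \text{ on }\overline{B(y_*,r_*)} .
\]
By \eqref{displ}, every $x'$ with $|X(x')-y_*|\le r_*$ lies within $4r_*$ of $y_*$, and so does $x$. These points $x'$ have total mass at least $\bar\lambda r_*/33>9\lambda r_*$. But $x\in G_\lambda$ implies $\rho(B(x,8r_*))\le9\lambda r_*$. This contradiction proves the claim.

It follows that for a.e. $x\in G_\lambda$,
\[
n_X(X(x))\le\frac1{\bar\lambda L}\int_0^\infty e^{-\tau}\,\P(|X-X(x)|\le\tau L)\rd\tau\le\frac1{33}\int_0^\infty e^{-\tau}(1+\tau)\rd\tau<1 .
\]
So $h_X=2L^2$ and $\mathsf e=0$ on $G_\lambda$. By \eqref{mono}, the restriction of $X$ to $G_\lambda$ is $4$-Lipschitz. On $G_\lambda^\delta$, Lemma \ref{lem_proj}(b) gives $\phi\le L^2$, and hence $\omega=1$. Using \eqref{AMGM} at density points of $G_\lambda^\delta$, we get
\[
\dv\xi\le5d-c\,\delta^{-1/d}z^{1/d}\qquad\text{a.e. on }G_\lambda^\delta .
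\]
On the rest of $G'$ we use $\dv\xi\le d\Lambda$. With \eqref{dense} and \eqref{scales}, this yields
\begin{equation}\label{press}
\lambda^{-\vartheta}\int\rho^m\dv\xi\rd x\le-c\,\cQ_\lambda^\delta+C\int_{G'}\rho\,z^{m-1}\rd x .
\end{equation}

{\bf STEP 4}: the attraction. If $x,x'\notin G'$, then $(\xi-\xi')\cdot(x-x')\ge0$ by \eqref{mono} and \eqref{dense}. For a general pair, \eqref{mono} shows that $(X-X')\cdot(x-x')\ge0$ unless $|X-X'|\le8L$. Since $|\nabla\phi|\le3L$, we always have $(\xi-\xi')\cdot(x-x')\ge-14L|x-x'|$. Hence
\[
-\cA[\rho,\xi]\le CL\int_{G'}\rho(x)\int\frac{\rho(x')}{|x-x'|^\beta}\rd x'\rd x .
\]
By the definition of $G'$ and $\beta>1$, the part with $|x-x'|\ge L$ is at most $C\lambda L^{2-\beta}\rho(G')$.

Let $G''$ be the $L$-neighborhood of $G'$. Its points satisfy $\rho(B(x,r))\le3600\lambda(r+L)$, so $G''\subset G_{A\lambda}$. Applying \eqref{HLS} to $\rho\one_{G''}$, we see that the part with $|x-x'|<L$ is at most
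\[
CL(\lambda L)^{1-\beta/d}\int_{G''}\rho^{1+\beta/d}\rd x=C\lambda L^{2-\beta}\int_{G''}\rho\,z^{\beta/d}\rd x .
\]
Since $\lambda L^{2-\beta}=\lambda^\vartheta$, these two bounds and \eqref{press} prove the proposition.\qed

\section{Contraction at a given scale}

In this section we prove Proposition \ref{prop_contract}. We use Legendre transforms $\Phi=\Psi^*$, where
\begin{equation}\label{twoPsi}
\Psi=\tfrac12\|\cdot\|^2+P_{\lambda,1}\qquad\text{or}\qquad\Psi=\tfrac12\|\cdot\|^2+P^{\rm sl}_\lambda+P_{\lambda',M},\quad M/\lambda'\le R .
\end{equation}
In both cases $\Psi-\frac14\|\cdot\|^2$ is convex, and $0\le\Psi-\frac12\|\cdot\|^2\le CR\|\cdot\|$. Hence $\Phi$ is $C^1$, the functional $\Phi-\|\cdot\|^2$ is concave, and $\frac14\|\cdot\|^2-CR^2\le\Phi\le\frac12\|\cdot\|^2$. Also $\Phi\ge0$.

Let $\rho$ be regular and $X=\nabla\Phi(Z)$, so that $x\in\partial\Psi(X)$. Lemmas \ref{lem_inv}(a) and \ref{lem_P}(b), together with \eqref{slice}, give
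\begin{equation}\label{X1}
(X-X')\cdot(x-x')\ge\tfrac12|X-X'|^2,\qquad|X-x|\le A_1R/4 .
\end{equation}
So $\Phi$ is a multiplier, $X$ is $2$-Lipschitz, and $0\le\dv X\le2d$. If $|x-x'|\ge A_1R$, then $(X-X')\cdot(x-x')\ge\frac12|x-x'|^2$. Therefore
\begin{equation}\label{X2}
\cA[\rho,X]\ge c\lambda^{\alpha-1}\,\P(A_1R\le|Z-Z'|<AA_1R).
\end{equation}
Both functionals in \eqref{twoPsi} satisfy \eqref{kink} for every $S$. For the second one, we apply Lemma \ref{lem_inv}(b) to $\Psi-P_\lambda^{\rm sl}$. So Lemma \ref{lem_inv}(c) gives
\begin{equation}\label{X3}
\nabla X(x)\ne0\quad\Longrightarrow\quad\rho(B(x,r))\le\lambda r\ \text{ for all }r>0 .
\end{equation}
In particular, $\dv X$ vanishes outside $G_\lambda$.

\subsection{The case $\vartheta>\alpha-1$}

Take the first functional in \eqref{twoPsi}. Then
\[
\int\rho^m\dv X\rd x\le2d\,\lambda^\vartheta\big(\cQ_\lambda^1+\rho(G_\lambda)\big).
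\]
For $d\ge2$ this follows from \eqref{scales}. For $d=1$ it follows from \eqref{X3}, which gives $\rho\le\lambda$ wherever $\dv X\ne0$. Since $2d\lambda^\vartheta\le\eta\lambda^{\alpha-1}$ for small $\lambda$, the proposition follows from \eqref{X2}.

\subsection{The critical case}

Now $\alpha=2$ and $\vartheta=1$, and we have to gain a small constant factor in the pressure term. Let $\delta\in(0,1)$, and let $n\ge2/\delta$ be an integer. Both will be chosen below. With $K_\delta$ from Lemma \ref{lem_nondeg}, put
\[
\ell_j=\Big(\frac\delta{100K_\delta}\Big)^jR,\qquad\Psi_j=\tfrac12\|\cdot\|^2+P^{\rm sl}_\lambda+P_{\delta\lambda,\,\delta\lambda\ell_j},\qquad1\le j\le n .
\]
Take $\lambda_*$ so small that $5L\le\ell_n$ and $\delta\ell_n\ge2$ for $\lambda\le\lambda_*$. We use the multiplier $\Phi=\frac1n\sum_j\Psi_j^*$. Its field is $\xi=\frac1n\sum_jX_j$, where each $X_j$ satisfies \eqref{X1}--\eqref{X3}. For $x\in G_\lambda\setminus G^\delta_\lambda$, let
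\[
J(x)=\{j:\dv X_j(x)\ge\delta\}.
\]

{\bf STEP 1}: each $j\in J(x)$ forces mass at distance about $\ell_j$. Let $S=B(x,5L)$. Then $\rho(S)>6\delta\lambda L$, and $X_j$ is not constant on $S$. By Lemmas \ref{lem_inv} and \ref{lem_P}(a), condition \eqref{room} must fail for $P_{\delta\lambda,\delta\lambda\ell_j}$. Since $|X_j-X_j(x)|\le10L\le2\ell_j$ on $S$, this implies
\[
\P(|X_j-X_j(x)|\le34\ell_j)>\delta\lambda\ell_j .
\]
By Lemma \ref{lem_nondeg}, $\rho(B(x,35K_\delta\ell_j))>\delta\lambda\ell_j$. In view of \eqref{X3}, the annulus
\[
U_j=\{x':\delta\ell_j/2\le|x-x'|\le35K_\delta\ell_j\}
\]
has mass at least $\delta\lambda\ell_j/2$. These annuli are pairwise disjoint.

{\bf STEP 2}: this mass attracts $x$. Let $i>j$ both belong to $J(x)$, and let $x'\in U_j$. Then $K_\delta\ell_i\le|x-x'|/2$, so Lemma \ref{lem_nondeg} gives $|X_i-X_i'|\ge|x-x'|/(2K_\delta)$. By \eqref{X1} and {\bf (A2)},
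\[
(X_i-X_i')\cdot\nabla W(x-x')\ge c_\delta/\ell_j .
\]
The integral of this quantity against $\rho(x')$ over $U_j$ is at least $c_\delta\lambda$, whatever the scale $\ell_j$. We sum over the pairs $i>j$ and integrate in $x$:
\[
\cA[\rho,\xi]\ge\frac{c_\delta\lambda}n\int_{G_\lambda\setminus G_\lambda^\delta}|J|\,(|J|-1)\,\rho\rd x .
\]
So the set $\mathcal B=\{x\in G_\lambda\setminus G^\delta_\lambda:|J(x)|\ge\delta n\}$ satisfies
\begin{equation}\label{B}
\lambda\,\rho(\mathcal B)\le\frac{C_\delta}n\cA[\rho,\xi],
\end{equation}
with $C_\delta$ independent of $n$.

{\bf STEP 3}: the pressure. By the definitions of $J$ and $\mathcal B$,
\[
\dv\xi\le(1+2d)\,\delta\,\one_{G_\lambda}+2d\,\one_{G_\lambda^\delta}+2d\,\one_{\mathcal B}.
\]
We have $\rho^m=\lambda\rho z^{m-1}$, and $z^{m-1}\le\tau^{m-1}+\tau^{-1/d}z^{m-1+1/d}$ for every $\tau>0$. We use this with $\tau=1$ on $G_\lambda$, with $\tau=\delta^{1/2}$ on $G_\lambda^\delta$, and with $\tau=\delta^{-d}$ on $\mathcal B$. This gives
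\[
\int\rho^m\dv\xi\rd x\le C\big(\delta^{\frac1{2d}}+\delta^{\frac{m-1}2}\big)\lambda\big(\cQ_\lambda^1+\cQ_\lambda^\delta+\rho(G_\lambda)\big)+C_\delta\,\lambda\,\rho(\mathcal B).
\]
First choose $\delta$ so that $C(\delta^{\frac1{2d}}+\delta^{\frac{m-1}2})\le\eta$. Then, using \eqref{B}, choose $n$ so that the last term is at most $\frac12\cA[\rho,\xi]$. The proposition follows from \eqref{X2}.\qed

\section{Proof of Theorem \ref{thm_main}}

Let $b=\beta$ if $d\ge2$, and $b=\frac12$ if $d=1$. Then $0<b<d$ and
\[
W'\le Cr^{-b},\qquad|W|\le C(1+r^{-b}),\qquad1+b/d<m+1/d .
\]
We use the functionals $\Phi=\Theta_\nu(\cdot,2L^2)$, where $L$ is now defined by $\nu_0|B(0,L)|=6$. Lemma \ref{lem_proj}(b) gives $\omega\equiv1$. By \eqref{Thconc}, $\Phi$ is a multiplier with $a=0$ and $\xi_\rho=\nabla\phi$.

{\bf STEP 1}: higher integrability. Take $\nu\equiv1$. By \eqref{AMGM} and \eqref{HLS},
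\[
\cV[\rho,\xi_\rho]\le d\int\rho^m(1-\rho^{1/d})\rd x+C\int\rho^{1+b/d}\rd x\le C-\frac12\int\rho^{m+1/d}\rd x .
\]
Since $\Phi\le2L^2$, Lemma \ref{lem_basic} and Fatou's lemma give
\begin{equation}\label{higher}
\int_t^{t+1}\!\!\int\rho^{m+1/d}\le C\qquad\text{for all }t\ge0 .
\end{equation}

{\bf STEP 2}: strong convergence. Let $t_n\to\infty$ be any sequence with $\sup_n\km_s(t_n)<\infty$. Such sequences exist by Theorem \ref{thm_moment}. There are points $x_n$ such that $\int|x-x_n|^s\rho(t_n)\rd x$ is bounded. Put
\[
\rho_n(t)=\rho(t_n+t,\cdot+x_n),\qquad0\le t\le1 .
\]
By the continuity equation, the squared $2$-Wasserstein distance between $\rho_n(t)$ and $\rho_n(0)$ is at most $\int_{t_n}^\infty D$, which tends to $0$. So along a subsequence, $\rho_n(t)$ converges narrowly, uniformly in $t$, to a probability density $\bar\rho\in L^m$ that does not depend on $t$.

Let $\eta>0$ and take $\nu=\bar\rho+\eta$, so that $L$ depends only on $\eta$. Since $\mu(\phi_q,2L^2)\le q$, we have $\Phi[\rho]\le\sup_q\int q\,(\rho-\bar\rho)$, where $q$ ranges over $3L$-Lipschitz functions with values in $[0,3L^2]$. Hence
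\begin{equation}\label{Phismall}
\lim_{n\to\infty}\limsup_{\epsilon\to0}\sup_{0\le t\le1}\Phi[\rho_n(t)*\kappa_\epsilon]=0 .
\end{equation}

Let $\rho$ be regular. For $\tau>0$ we have $d(1-\tau^{1/d})\le-\log\tau\le(\tau^{1-m}-1)/(m-1)$. So \eqref{AMGM} gives
\[
(m-1)\int\rho^m\dv\xi_\rho\rd x\le\int\nu(\mathsf T)^{m-1}\rho\rd x-\int\rho^m\rd x .
\]
The probability density $\mathsf T_\#\rho$ is at most $\nu$. Separating the sets $\{\bar\rho>\sqrt\eta\}$ and $\{\bar\rho\le\sqrt\eta\}$, we get
\[
\int\nu(\mathsf T)^{m-1}\rho\rd x\le I_\eta:=(1+\sqrt\eta)^m\int\bar\rho^m\rd x+(\eta+\sqrt\eta)^{m-1}.
\]
For any $r>0$, \eqref{xiL2} and \eqref{HLS} give
\[
|\cA[\rho,\xi_\rho]|\le Cr^{-b}\sqrt{\Phi[\rho]}+CL\big(r^{d(1-1/m)}\|\rho\|_{L^m}\big)^{1-b/d}\int\rho^{1+b/d}\rd x .
\]

We insert these bounds in Lemma \ref{lem_basic}, applied on $[t_n,t_n+1]$ with $\nu$ translated by $x_n$. Then we let $\epsilon\to0$, $n\to\infty$, $r\to0$ and $\eta\to0$, in this order. By \eqref{apriori}, \eqref{higher} and \eqref{Phismall}, the result is
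\[
\limsup_{n\to\infty}\int_0^1\!\!\int\rho_n^m\le\int\bar\rho^m\rd x .
\]
Together with weak convergence, this gives $\rho_n\to\bar\rho$ strongly in $L^m((0,1)\times\R^d)$. The masses agree, so the convergence also holds in $L^1$. By \eqref{higher} it holds in $L^{1+b/d}$ as well.

{\bf STEP 3}: identification of the limit. By interpolation, $\rho_n\to\bar\rho$ in $L^2(0,1;L^{2d/(2d-b)})$. So the HLS inequality shows that
\[
\rho_n\nabla W*\rho_n\to\bar\rho\,\nabla W*\bar\rho\ \text{ in }L^1,\qquad\int_0^1E[\rho_n]\rd t\to E[\bar\rho].
\]
The terms of \eqref{eq} containing $u$ tend to $0$ in distributions, because $\int_{t_n}^\infty D\to0$. Hence $\bar\rho$ satisfies \eqref{steady}, and $\bar\rho^m\in W^{1,1}$. By the chain rule, $|\nabla(\bar\rho^{m-1}-1)_+|\le|\nabla W*\bar\rho|$. So $\bar\rho$ is bounded by Lemma \ref{lem_bdd}, and $\bar\rho\in\cS$. Since $\cE$ is monotone, $\cE(t)\to E[\bar\rho]$.

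{\bf STEP 4}: conclusion. Let $\mathsf d(t)=\int_t^{t+1}\operatorname{dist}_{L^1\cap L^m}(\rho(\tau),\cS)\rd\tau$, which is bounded. For every $K$, STEP 2 and STEP 3 show that $\mathsf d(t)\to0$ as $t\to\infty$ within the set $\{\km_s\le K\}$. By Theorem \ref{thm_moment}, the complement of this set has upper density at most $C/K$. This proves (i).

Under the hypothesis of (ii), Lemma \ref{lem_min} shows that the minimizers of $E$ are exactly the translates of $\rho_\infty$. Since $\frac12D(t)+E[\rho(t)]\to E[\rho_\infty]$, we get $D(t)\to0$ and $E[\rho(t)]\to\min E$. The compactness statement in Lemma \ref{lem_min} then gives \eqref{conv}.\qed

\section{Conclusion}

We have shown that, for a general class of weakly confining potentials, friction and attraction gather all the mass of a weak solution of \eqref{eq} into one steady state. The main step is a moment bound, obtained from virial identities that do not see the forces inside dense clusters. We leave three questions open.
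\begin{itemize}
\item Theorem \ref{thm_main} gives no rate, and it does not show that the center $x(t)$ converges. Both would require an analysis near $\rho_\infty$.
\item For $d\ge2$, the theorem does not cover rapidly decaying forces, or the potentials $-r^{-k}$ with $k>1$. For the latter, the attraction along a thin filament is no longer much larger than the pressure in it, and the argument of section 6 does not apply.
\item It would be interesting to replace linear friction by Cucker--Smale alignment, as also suggested in \cite{Shu1}.
\end{itemize}

\appendix
\section{Steady states and minimizers}

The arguments here are standard, see \cite{Lions,CHVY}. We include them to cover the assumptions {\bf (A1)}--{\bf (A3)}.

\begin{lemma}\label{lem_bdd}
Let $\rho\in L^m$ be a probability density. Suppose that $w=(\rho^{m-1}-1)_+$ belongs to $W^{1,1}_{\rm loc}$ and satisfies $|\nabla w|\le|\nabla W*\rho|$. Then $\rho$ is bounded.
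\end{lemma}

\begin{proof}
The function $w$ vanishes outside a set of finite measure. If $d=1$, it is Lipschitz, and hence bounded.

Let $d\ge2$ and $\theta=1-(\beta-1)/d$. Suppose that $\rho\in L^p$ for some $p>1$, and apply the HLS and Sobolev inequalities. If $1/p<\theta$, then $w$ is bounded. If $1/p=\theta$, then $\rho$ lies in every $L^{\tilde p}$ with $\tilde p<\infty$. If $1/p>\theta$, then $\rho\in L^{\tilde p}$ with $1/\tilde p=(1/p-\theta)/(m-1)$, and
\[
\frac1p-\frac1{\tilde p}\ge\frac{\min\{\theta,\ \theta+m-2\}}{m-1}>0
\]
by {\bf (A3)}. So the first case is reached after finitely many steps.
\end{proof}

\begin{lemma}\label{lem_min}
Every minimizing sequence for $E$ among probability densities has a subsequence that converges, after translations, in $L^1\cap L^m$ to a minimizer. Every minimizer belongs to $\cS$.
\end{lemma}

\begin{proof}
Let $e(M)=\inf\{E[\rho]:\rho\ge0,\ \int\rho\le M\}$. This is also the infimum over mass exactly $M$, since missing mass can be added at negligible cost as a very dilute, distant cloud.

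We have $d(m-1)>\alpha-1$. For $d\ge2$ this follows from $\alpha-1\le\vartheta=(m-1)(1-(d-1)\sigma)$ and $\sigma>-1$. Since $W\le-c(1+r)^{1-\alpha}$, uniform densities on large balls give $e(M)<0$ for all $M>0$.

By Riesz's rearrangement inequality \cite{LL}, $e(M)$ has a radially decreasing minimizing sequence. It is bounded in $L^1\cap L^m$, so by Helly's theorem a subsequence converges in $L^p$ for $1<p<m$. The interaction energy converges along it. Thus $e(M)$ is attained by a nonzero radially decreasing function.

Let $\rho_1,\rho_2$ be such minimizers for $M_1,M_2>0$. Let $\rho$ be the radially decreasing function with $|\{\rho>h\}|=|\{\rho_1>h\}|+|\{\rho_2>h\}|$. Its mass and its internal energy are the sums of those of $\rho_1$ and $\rho_2$. Given $h,h'>0$, translate the two level sets of $\rho_2$ together until they are disjoint from those of $\rho_1$. Riesz's inequality gives
\[
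\iint_{\{\rho>h\}\times\{\rho>h'\}}|W(x-x')|\ \ge\ \sum_{i=1,2}\iint_{\{\rho_i>h\}\times\{\rho_i>h'\}}|W(x-x')| .
\]
For small $h,h'$ this inequality is strict, because of the cross terms. Integrating in $h$ and $h'$, we get $e(M_1+M_2)<e(M_1)+e(M_2)$.

Now let $\rho_n$ be a minimizing sequence of mass $1$. It is bounded in $L^m$. Since $e(1)<0$, the quantity $\sup_x\rho_n(B(x,1))$ stays away from $0$. After translations, a subsequence converges weakly to some $\bar\rho$ of mass $M\in(0,1]$. Cutting $\rho_n$ at a slowly growing radius gives $e(1)\ge e(M)+e(1-M)$, which forces $M=1$. Then the interaction energies converge, and therefore so do the $L^m$ norms. Hence $\rho_n\to\bar\rho$ in $L^1\cap L^m$, and $\bar\rho$ is a minimizer.

Finally, a minimizer satisfies the Euler--Lagrange equation $\frac m{m-1}\rho^{m-1}=(\mathrm{const}-W*\rho)_+$. It is bounded by Lemma \ref{lem_bdd}, and differentiating this equation gives \eqref{steady}.
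\end{proof}

\end{document}
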